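# Flat connections and automorphisms of free Lie algebras

Claude

*Autonomous unpublished manuscript*

## 0 Introduction.

We work over a field $k$ of characteristic $0$. We prove one theorem on automorphisms by means of two descent theorems, one for Galois groups and one for connections.

**(0.1)** Let $F$ be a free Lie algebra of finite rank. A group $G\subset\operatorname{Aut}(F)$ is *linearizable* if $F$ is freely generated by a $G$-stable subspace. The linearization problem asks whether every finite $G$ has this property. Naurazbekova and Umirbaev [NU] record it as open, and show that the answer is negative for the free metabelian Lie algebra of rank $4$. We answer it in every rank (Corollary 3.3.2):

*Finite groups of automorphisms of $F$, and reductive groups acting algebraically on $F$, are linearizable.*

This follows from Theorem 3.3.1: a group whose orbits span finite-dimensional subspaces preserves the degree defined by some weighted basis of $F$. The same theorem shows that locally nilpotent derivations of $F$ are triangulable.

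**(0.2)** The first descent theorem is a version of Hilbert's Theorem 90: a finitely generated Lie algebra which becomes free over $\bar k$ is free (Theorem 2.1.1). Applied to the generic twist of $F$ by $G$, it gives an equivariant family of bases over an irreducible variety. This alone is not enough, since the nonlinearizable actions on affine spaces in [Sc], [FM] also have trivial generic twists. But the twist carries a flat connection. The second descent theorem (Theorem 3.2.1) changes the family until its degree filtration is horizontal, hence constant and $G$-invariant.

**(0.3)** The approach has a parallel in Kapranov [K]. There the abelianized commutant of a free Lie algebra is read as a space of currents supported at a point. The nonabelian object is recovered from it by the Shirshov–Witt theorem, and a universal flat connection is integrated by Chen's series.

We work with Lie algebras not yet known to be free. A cocycle $L\to U(L)$ is a closed current supported at the identity of the formal group of $L$. It has a curvature. When the curvature vanishes, the holonomy series terminates, and its top term exhibits free generators (Proposition 1.3.1). No theorem of [K] is needed in the proofs.

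**(0.4)** Cohn [C1] proved that $\operatorname{Aut}(F)$ is tame, which settles rank $2$. Lamy and Przytycki [LP] used a space of weighted degrees to linearize finite groups of tame automorphisms of $\mathbb A^3$. For free groups, the analogous realization theorem [Cu] rests on Stallings' theorem [St].

Several of our tools have known models. The bracket of cocycles imitates the intersection of cuts in [St]. Proposition 1.4.1 is a form of the rank theorem of Mikhalev and Zolotykh [MZ]. Chapter 2 adapts the splittings of [BS], [W] and the reductions of Shenitzer [Sh] and Bergman [B]. Minimizing a degree, as in §3.2, is familiar from train tracks [Be].

**(0.5)** Chapter 1 develops the calculus of cocycles. Chapter 2 treats Galois descent. Chapter 3 treats connections and proves the main theorem.

## 1 Cocycles and their holonomy.

### 1.1 The bracket of cocycles.

**A. Conventions.** Let $U=U(L)$ be the enveloping algebra of $L$, with augmentation ideal $I=I_L$, counit $\epsilon$, antipode $S$ and coproduct $\Delta u=u'\otimes u''$. The adjoint action is written $u\cdot x$. Tensor products of modules carry the diagonal action, so $N\otimes U$ is free on $N\otimes1$. A module is *bound* if it has no nonzero map to $U$. A *basis* of a Lie algebra is a free generating set.

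We use the Poincaré–Birkhoff–Witt theorem (PBW) and the following classical facts, see [R], [C2].

- Subalgebras of free Lie algebras are free, and graded subalgebras have homogeneous bases.
- Submodules of free modules over a free associative algebra are free, of well defined rank. Hence the kernel of a map of free modules is a direct summand.
- A subset of $L$ generates $L$ if and only if it generates the left ideal $I$. It is a basis of $L$ if it is a basis of the module $I$.

A *weighted basis* of $F$ is a finite basis $x_i$ together with real numbers $w_i>0$. It grades $F$ and $U(F)$, and so defines degrees and leading forms. Homogeneous elements which project to a linear basis of $F/[F,F]$ form a basis of $F$.

**B. Cocycles.** A cocycle $d:L\to N$ is the same as a $U$-linear map $I\to N$; we put $d(1)=0$. Cocycles with values in $U$ form a right module $P(L)$. It contains the inclusion $\iota$, whose multiples $\iota s$ are called *inner*. For a weighted basis, $P(F)$ is free on the Fox derivatives $\partial_i$, and $\deg\partial_i=-w_i$.

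For $d,e\in P(L)$ put
$$\{d,e\}=(1\otimes e)\Delta d+(d\otimes1)\Delta e-(d\otimes e)\Delta. \tag{1.1.1}$$
This is a cocycle with values in $U\otimes U$. Indeed, let $E_d=U\oplus k\tau$ be the module with $x\tau=d(x)$ for $x\in L$. In $E_d\otimes E_e$ we have, for $u\in I$,
$$\{d,e\}(u)=d(u)(1\otimes\tau)+e(u)(\tau\otimes1)-u(\tau\otimes\tau),$$
which is $U$-linear in $u$.

Composing with $a\otimes b\mapsto a'f(S(a'')b)$, for $f\in U^*$, gives the *components* of the bracket. They lie in $P(L)$ and determine it. If $d$ and $e$ vanish on $x\in L$, so does their bracket. We call $e$ *flat* if its *curvature* $\{e,e\}$ is zero. For example, $K*kx$ has a flat cocycle which vanishes on $K$ and sends $x$ to $1$.

### 1.2 Connections and affine extensions.

**A. Connections.** Let $U=U(B)$ and $e\in P(B)$. A *connection along $e$* on a module $M$ is a linear map $\nabla:M\to M\otimes U$ with
$$\nabla(um)=u\nabla m-u'm\otimes e(u''). \tag{1.2.1}$$
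Equivalently, $m\mapsto m\otimes\tau-\nabla m$ is a module map $M\to M\otimes E_e$. On a bound module a connection is unique. Along $\iota s$ there is the connection $m\mapsto m\otimes s$. We write $T_f=(1\otimes f)\nabla$ for $f\in U^*$.

The following is a variant of Kashiwara's lemma on D-modules.

**Lemma 1.2.2.** *Let $B_0=B\cap\operatorname{Ker}e$.*

*(a) We have $(1\otimes e)\Delta u=0$ if and only if $u\in U(B_0)$.*

*(b) Let $\nabla m_i=0$. The relations among the $m_i$ are generated by those with coefficients in $U(B_0)$, and each $T_f$ is locally nilpotent on $\sum Um_i$.*

*Proof:* Write $U=\bigoplus sU(B_0)$, where $s$ runs over ordered monomials in a basis of a complement to $B_0$. Filter $U$ by the length of $s$. The operator $u\mapsto u'f(e(u''))$ is right $U(B_0)$-linear and lowers the filtration. On top terms it is differentiation along the linear form $f\circ e$ on $B/B_0$, and these forms separate points. So polynomials in these operators extract each top coefficient of $u$. This gives (a).

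By (1.2.1), the operators induce $-T_f$ on $Um_i$ and preserve the module of relations. The top coefficients of a relation are therefore relations, and (b) follows by induction on the filtration. ∎

**B. Affine extensions.** Let $\tilde M$ be a $B$-module containing the adjoint module $B$, and let $M=\tilde M/B$. The *affine extension* $L=B\{\tilde M\}$ is generated by $\tilde M$ subject to $[b,m]=bm$. Moving elements of $B$ to the right (the diamond lemma) shows that $U(L)$ has a filtration with quotients $M^{\otimes j}\otimes U$, and that $\operatorname{gr}L=B\ltimes\operatorname{FL}(M)$.

A free presentation $0\to U^p\to U^q\to M\to0$ with matrix $u$ gives
$$L=\langle B,\ y_1,\dots,y_q\mid u\cdot y=b\rangle,\qquad b\in B^p. \tag{1.2.3}$$
For a submodule $M_1\subset M$, the algebra $L$ is an affine extension of $L_1=B\{\tilde M_1\}$ with module $U(L_1)\otimes_U(M/M_1)$.

### 1.3 Flat cocycles.

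Let $e$ be a flat cocycle on $L$. Put
$$L_0=L\cap\operatorname{Ker}e,\qquad U_0=U(L_0),\qquad L_1=\{x\in L:e(x)\in U_0\},\qquad J=e(L_1).$$
Then $J\cong L_1/L_0$ is a left ideal of $U_0$. Let $\xi=\xi_t$ be the derivation of $L*kt$ with $\xi(x)=e(x)\cdot t$ and $\xi(t)=0$. The series $\exp\xi$ is the holonomy of $e$.

**Proposition 1.3.1.** *(a) The derivation $\xi$ is locally nilpotent. Define the height of $u\in U$ as the largest $j$ with $\xi^ju\ne0$, and put $\lambda(u)=\xi^ju/j!$. Then $e$ lowers the height, and $\lambda$ identifies $\operatorname{gr}L$ with the subalgebra*
$$L_0\ltimes\operatorname{FL}(J\cdot t)\ \subset\ L_0\ltimes\operatorname{FL}(U_0\cdot t)=L_0*kt .$$

*(b) We have $L=L_0\{L_1\}$. If $L_0$ is free, a basis of $L_0$ together with lifts of a basis of $J$ is a basis of $L$.*

*(c) Let $B\subset L$ be a subalgebra with $e(B)\subset U(B)$. If $x\in L$ and $e(x)\in U(B)$, then $e(x-b)\in U(B\cap L_0)$ for some $b\in B$.*

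*Proof:* For $u\in U$ we have $\xi(u)=(e(u')\cdot t)u''$.

*Nilpotence.* Let the commutative algebra $U^*$ act on $U$ by $(f\otimes1)\Delta$, and let $\mathfrak m=\{f:f(1)=0\}$. Write $\check f=f\circ e\in\mathfrak m$. Flatness gives the operator identity
$$efe=[e,\check f]. \tag{1.3.2}$$
For $x\in L$, it follows that the finite-dimensional space $C=U^*e(x)$ is stable under $e$. It also follows that $\mathfrak m$ and the operators $feg$ span an algebra $\mathcal N$ of operators on $C$.

Elements of $\mathfrak m$ are nilpotent on $C$. The operator $T=fe$ satisfies $T^2=[T,\check f]$, so $\operatorname{tr}T^j=0$ for $j\geq2$, and $T$ is nilpotent too. Thus all elements of $\mathcal N$ have trace zero, and $\mathcal N$ is nilpotent.

For $u\in\mathcal N^iC$, the formula for $\xi(u)$ involves only $t$, elements of $\mathcal N^{i+1}C$ and their antipodes. As $\xi$ commutes with $S$, descending induction shows that it is nilpotent on $C$. Hence it is nilpotent on $x$.

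*The top term.* The element $[\xi_s,\xi_t](x)$ is the image of $\{e,e\}(x)$ under $a\otimes b\mapsto[a\cdot s,b\cdot t]$, so it vanishes. Regard $\xi$ as a map $\partial:U\to UtU=U\otimes U$. The commutation says that $\partial$ is coassociative. So $\xi^j/j!$ is the iterate $\partial^{(j)}:U\to U^{\otimes(j+1)}$.

If $\partial^{(j+1)}u=0$, every tensor factor of $\partial^{(j)}u$ lies in $\operatorname{Ker}\partial$, which is $U_0$ by Lemma 1.2.2(a). By the Leibniz rule $\lambda$ is multiplicative. Thus $\operatorname{gr}L$ embeds in $L_0*kt$, and $\operatorname{gr}U=U(\operatorname{gr}L)$ by PBW. Since $e=(1\otimes\epsilon)\partial$, it lowers the height.

*The image.* Identify $U_0\cdot t$ with $U_0$. If $x\in L$ has height $j\ge1$, then $\lambda(x)$ and $\lambda(e(x))$ are the same tensor in $U_0^{\otimes j}$. In height $1$ the image is $J$.

For $j\ge2$, induction gives $\lambda(e(x))\in J^{\otimes(j-1)}\otimes U_0$. A homogeneous Lie element is invariant, up to sign, under reversal of words. So $\lambda(x)$ lies in $J^{\otimes j}$, and hence in $\operatorname{FL}(J)$. This proves (a).

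The map $L_0\{L_1\}\to L$ is an isomorphism on associated graded algebras, which gives (b). For (c), the reversal argument shows that $\lambda(x)\in\operatorname{gr}B$ as long as $x$ has height at least $2$. So we can reduce the height to at most $1$ by subtracting elements of $B$. ∎

**Corollary 1.3.3.** *Let $e$ be a flat cocycle on $B$, with kernel $B_0$. Let $M$ be a bound module with a connection along $e$. Then $M$ has a filtration by height, lowered by all $T_f$, and there is a $\operatorname{gr}U(B)$-linear graded embedding*
$$\operatorname{gr}M\ \subset\ U(B_0*kt)\otimes_{U(B_0)}\operatorname{Ker}\nabla .$$

*Proof:* The pair $(e,\nabla)$ is a cocycle on $B\ltimes\operatorname{FL}(M)$. Its curvature vanishes on $B$. It therefore maps $M$ linearly to a free $U(B)$-module, and so it is zero. Apply Proposition 1.3.1(a) and take the part of degree $1$ in $M$. ∎

### 1.4 Free factors.

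In this section $F$ is free of finite rank.

**Proposition 1.4.1.** *Let $R\subset F$ be a finite-dimensional subspace lying in no proper free factor. There are a weighted basis and a number $N\geq\deg R$ such that no nonzero cocycle vanishes on the space $\bar R$ of components of degree $N$. In particular, none vanishes on $R$.*

*Proof:* Fix a large $N$. Consider the weight vectors $w$, with all $w_i\geq1$, for which $\deg R\le N$ in some basis. Only finitely many monomials can occur, and every variable occurs. So these vectors form a finite union of compact polytopes. Choose one which maximizes $\sum w_i$.

The cocycles vanishing on $\bar R$ form a graded direct summand $D$ of $P(F)$. Suppose $D\neq0$, and take a nonzero homogeneous $e\in D$ of least degree. It does not lie in $DI=D\cap P(F)I$. So we may assume $e(x_1)=1$, and $\deg e<0$.

The components of $\{e,e\}$ lie in $D$ and have degree at most $2\deg e$. Thus $e$ is flat. By Proposition 1.3.1(b), $F=F_0*kx_1$, where $F_0$ is graded and contains $\bar R$. After passing to a homogeneous basis of $F_0$, we can increase $w_1$ slightly. This is a contradiction.

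Finally, the leading form of a cocycle vanishing on $R$ vanishes on $\bar R$. ∎

**Corollary 1.4.2.** *Let $K\subset F$ be finitely generated. The common kernel $K^+\subset F$ of all cocycles vanishing on $K$ is a free factor.*

*Proof:* Let $H\supset K$ be a free factor of least rank. By the proposition, a cocycle vanishing on $K$ vanishes on $H$. So $K^+=H^+=H$. ∎

We also need a version for conjugate subspaces.

**Proposition 1.4.3.** *Let $R_1,\dots,R_r\subset F_{\bar k}$ be nonzero finite-dimensional subspaces, permuted transitively by the Galois group. Suppose that a non-inner cocycle $d$ on $F_{\bar k}$ satisfies $d(\rho)=\rho\sigma_i$ for $\rho\in R_i$, with $\sigma_i\in U(F_{\bar k})$. Then one of the following holds.*

*(a) $F=F'*kx$, and all $R_i$ lie in $F'_{\bar k}$.*

*(b) $F_{\bar k}=F_1*\dots*F_l$ with $l\geq2$, the factors are permuted transitively, and each $R_i$ lies in a factor.*

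*Proof:* Assume that (a) fails. Apply Proposition 1.4.1 to $\sum R_i$, which is defined over $k$, and extend scalars to $\bar k$. All $\bar R_i$ are nonzero, by transitivity.

Call $(d,\sigma)$ a *solution* if $d(\rho)=\rho\sigma_i$ on each $R_i$, and a *graded solution* if this holds on each $\bar R_i$. In both cases $\sigma$ determines $d$. The leading form of a solution is a graded solution.

*Step 1.* Graded solutions form a graded direct summand of $P(F)\oplus U^r$, with nothing in negative degrees. Its elements of positive degree have coefficients in $I$, so it is generated in degree $0$. Graded solutions of degree $0$ are endomorphisms of $I$, and under composition they form a subalgebra of $\bar k^r$. Let $p_j$ be its minimal idempotents. Then all graded solutions have the form $\sum p_js_j$.

*Step 2.* For two solutions and $\rho\in R_i$ we have
$$\{d,\tilde d\}(\rho)=\Delta(\rho)\bigl[(1\otimes\tilde d)\Delta\sigma_i+(d\otimes1)\Delta\tilde\sigma_i+\sigma_i\otimes\tilde\sigma_i\bigr]. \tag{1.4.4}$$
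So the components of the bracket are solutions.

Take a non-inner solution $d$ of least degree $h$. Its leading form is $\sum p_js_j$, and the $s_j$ are not all equal. We claim that $h=0$. Otherwise, put $a_j=S(s_j)$ and let $f\in U^*$ be supported in degree $2h$. The corresponding component of $\{d,d\}$ has degree at most $0$. By (1.4.4), its $\sigma$-part consists of the scalars $f(\mu(Y_j))$, where $\mu(a\otimes b)=aS(b)$ and
$$Y_j=a_j\otimes a_j-\sum_m\bigl(p_ma_j\otimes a_m+a_m\otimes p_ma_j\bigr).$$
The map $\mu$ is injective in bidegree $(h,h)$. Moreover,
$$(p_m\otimes p_m)(Y_j-Y_m)=(p_ma_j-p_ma_m)^{\otimes2}.$$
If all $Y_j$ were equal, all $a_j$ would be equal. So some $f$ gives a non-inner solution of degree $0$, contrary to the choice of $d$.

*Step 3.* By (1.4.4), the $\sigma$-parts of the solutions of degree at most $0$ form a Galois-stable subalgebra of $\bar k^r$. Its dimension $l$ is at least $2$. A solution $\pi$ corresponding to an idempotent satisfies $\{\pi,\pi\}=\Delta\pi$.

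Put $\chi=\epsilon\pi$. Applying $\epsilon\otimes\epsilon$ gives $2\chi\pi=\chi$ on $F$. If $\chi\ne0$, restrict to the least weight of $I/I^2$ on which it is nonzero. There the degree $0$ part of $\pi$ has the eigenvalue $1/2$, which is impossible for an idempotent. So $\pi(I)\subset I$. Since $\sigma$ determines a solution, the minimal idempotents give orthogonal projections $\pi_1,\dots,\pi_l$ of $I$ with sum $\iota$.

Let $\pi=\iota-\pi_j$ and $F_j=F\cap\operatorname{Ker}\pi$. By (1.1.1), $(\pi\otimes\pi)\Delta$ vanishes on $\operatorname{Ker}\pi=\pi_jI$, so this left ideal is a coideal. The coalgebra map $U/UI_{F_j}\to U/\pi_jI$ is injective on the primitive elements $F/F_j$. It is therefore injective, cf. [N].

Thus $I=\bigoplus UI_{F_j}$, and bases of the $F_j$ combine to a basis of $F$. This gives (b). ∎

## 2 Forms of free Lie algebras.

### 2.1 A minimal counterexample.

Call a finitely generated Lie algebra $L$ a *form* if $L_{\bar k}$ is free. Then $L$ is already free over a finite extension. So $L$ is finitely presented and $I_L$ is projective. Finitely generated subalgebras of a form are forms. The *rank* of a form is the rank of $L_{\bar k}$.

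**Theorem 2.1.1.** *Every form is free.*

The proof occupies this chapter.

**Lemma 2.1.2.** *A form $L$ has a finite-dimensional subspace $V$ with the following property. Every finitely generated subalgebra $K$ either has a nonzero flat cocycle or is generated by $K\cap V$.*

*Proof:* Filter $L$ and $U$ by degree in a finite generating set. Choose finitely many $d_l\in P(L)$ and $v_l\in I$ with $u=\sum d_l(u)v_l$ for all $u\in I$. Let $\beta$ bound the total degrees of all $v_l$ and all $\{d_j,d_j\}(v_l)$. Put $V=L_{\le2\beta}$.

Choose a linear basis of $L$ adapted to $K$ and to the filtration. It gives $U=\bigoplus U(K)s$, with $s$ running over ordered monomials in the complement to $K$. Let $\pi_s:U\to U(K)$ be the coefficient maps, and let $U^{(m)}=\bigoplus_{\deg s\le m}U(K)s$. Take the least $m\geq0$ such that all $d_l(K)$ lie in $U^{(m)}$.

Suppose $m>\beta$. Choose $d=d_j$ and $s$ of degree $m$ such that $e=\pi_sd|_K\neq0$. For $x\in K$,
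$$\{d,d\}(x)=\sum_l\Delta(d_l(x))\,\{d,d\}(v_l)\ \in\sum_{a+b\le m+\beta}U^{(a)}\otimes U^{(b)}.$$
As $m+\beta<2m$, this element is killed by $\pi_s\otimes\pi_s$. On the other hand, $s$ divides no other monomial of degree at most $m$. So $\pi_s\otimes\pi_s$ takes the expression (1.1.1) to $\{e,e\}(x)$. Thus $e$ is flat.

Suppose $m\le\beta$. Applying $\pi_1$ to $x=\sum d_l(x)v_l$ gives
$$x=\sum_{l,\ \deg s\le m}\pi_s(d_l(x))\,\pi_1(sv_l).$$
The elements $\pi_1(sv_l)$ lie in the augmentation ideal of the subalgebra generated by $K\cap V$. They generate $I_K$, so that subalgebra is $K$. ∎

Assume that the theorem is false. By Zorn's lemma we may enlarge $k$ so that some non-free form becomes free over every proper algebraic extension.

Any non-free finitely generated subalgebra of this form contains one without nonzero flat cocycles. Indeed, take a non-free one of least rank. By Proposition 1.3.1(b) over $\bar k$, the kernel of a nonzero flat cocycle has smaller rank. So the kernel is free, and then the algebra is free by the same proposition over $k$.

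Among the non-free finitely generated subalgebras without nonzero flat cocycles, choose one whose intersection with $V$ has least dimension. From now on it is denoted by $L$. It has these properties.

- (M1) It has no nonzero flat cocycle.
- (M2) Its proper finitely generated subalgebras are free.
- (M3) It is free over every proper algebraic extension of $k$.

### 2.2 The Atiyah class.

**A. Choice of a base.** Since $L\ne[L,L]$, we can write $L=kt\ltimes N$. Choose a finite set $X\subset N$ which generates $L$ together with $t$. Let $B_j$ be generated by the $(\operatorname{ad}t)^iX$ with $i\le j$.

Consider the algebra generated by $B_{j+1}$ and $t$, with the given values of $[t,a]$ for $a\in B_j$. It is an affine extension of $B_{j+1}$, with module $U(B_{j+1})\otimes_{U(B_j)}k$. These algebras are generated by $t$ and $X$, and their direct limit is $L$. As $L$ is finitely presented, one of them equals $L$.

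Thus $L$ has presentations (1.2.3) with $B$ finitely generated and $M\neq0$. By (M2), $B$ is free. *We choose one with the least $p$ and, subject to this, with $B$ of least rank.*

Put $U=U(B)$ and $P=P(B)$. The number $\chi(M)=q-p$ is independent of the presentation of $M$, and it is additive in exact sequences. So $q$ is the least number of generators of $M$.

The module $M$ is bound. Otherwise it has a free summand, and $L=L''*kx$, contrary to (M1). The right module $M^\vee=\operatorname{Ext}^1(M,U)=U^p/uU^q$ is then nonzero and bound.

**B. The obstruction.** Let $\mathbf U=U(L)$, with its filtration $\mathbf U_j$ from §1.2. The quotients $\mathbf G_j=M^{\otimes j}\otimes U$ are free left $U$-modules, and $\mathbf G_{j+1}=\mathbf G_1\otimes_U\mathbf G_j$.

A cocycle $d:B\to\mathbf U$ extends to $B*\operatorname{FL}(y)$ with arbitrary values $d(y)$, and
$$d(u\cdot y)=u\,d(y)+u'y\,d(Su'').$$
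The class of $d(u\cdot y-b)$ modulo $u\mathbf U^q$ is the obstruction to extending $d$ to $L$. It defines a right $\mathbf U$-linear map
$$o:P\otimes_U\mathbf U\longrightarrow M^\vee\otimes_U\mathbf U .$$
This map is surjective. Indeed, the Fox Jacobian of the relations presents $I_L$. Its rows are independent, because those of $u$ are. Since $I_L$ is projective, the Jacobian has a right inverse.

For $e\in P$, the element $o(e)$ lies in $M^\vee\otimes_U\mathbf U_1$. Its symbol is the *Atiyah class*
$$\operatorname{At}(e)\in M^\vee\otimes_U\mathbf G_1=M^\vee\otimes_kM .$$
It is represented by $-u'y\otimes e(u'')$, so up to sign it is the class of the extension $M\otimes E_e$ of $M$.

Thus $D=\operatorname{Ker}(\operatorname{At})$ consists of those $e$ along which $M$ has a connection $\nabla_e$. Write $T_{e,f}=(1\otimes f)\nabla_e$. The restriction of $o$ is a map $\kappa:D\to M^\vee$, which vanishes on $\iota U$.

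The submodule $\iota U$ is a direct summand of the free module $D$. A retraction is given by $e\mapsto(\varphi\otimes1)\nabla_em$, where $m\in M$, $\varphi\in M^*$ and $\varphi(m)=1$.

For $e_1\in P$ write $\operatorname{At}(e_1)=\sum z_j\otimes m_j$, with the $z_j$ independent and the $m_j$ independent. Let $Z(e_1)$ and $M(e_1)$ be their spans. The tensor puts these two spaces in duality.

**Lemma 2.2.1.** *(a) The operators $T_{e,f}$, for $e\in D$ and $f\in U^*$, commute.*

*(b) They preserve $M(e_1)$. Let $T^\vee_{e,f}$ be their transposes on $Z(e_1)$. Suppose that, for a given $e$, all $T^\vee_{e,f}$ kill $z\in Z(e_1)$. Then the extension $0\to Uc\to M'\to M\to0$ with class $z$ has a connection along $e$ with $\nabla c=0$.*

*(c) The space $M_0=\sum_iM(\partial_i)$ generates $M$.*

*Proof:* (a) Compare $(\nabla_e\otimes1)\nabla_{\tilde e}$ and $(\nabla_{\tilde e}\otimes1)\nabla_e$, with the last two factors exchanged. By (1.2.1) their difference is a module map $M\to M\otimes U\otimes U$. It vanishes because $M$ is bound.

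(b) Let $\alpha:M\to M\otimes E_e$ be the module map given by $\nabla_e$. For $z\in M^\vee$ put
$$\alpha^\vee(z)=\alpha^*(z\otimes\operatorname{id})\in\operatorname{Ext}^1(M,U\otimes E_e)=M^\vee\otimes_kE_e .$$
The extension $M\otimes E_{e_1}$ is functorial in $M$. Applying this to $\alpha$ gives
$$\sum z_j\otimes\alpha(m_j)=\sum\alpha^\vee(z_j)\otimes m_j,$$
up to the order of factors. So $M(e_1)$ is stable, and the hypothesis on $z$ says that $\alpha^\vee(z)=z\otimes\tau$.

This equality of classes gives a module map $M'\to M'\otimes E_e$ over $\alpha$, with $c\mapsto c\otimes\tau$. Its composite with the projection to $M'$ is the identity, since $M$ is bound. So it is a connection.

(c) Let $Q=M/UM_0$. The class of $0\to M\otimes I\to M\otimes U\to M\to0$ has components $\pm\operatorname{At}(\partial_i)$. So it becomes zero in $\operatorname{Ext}^1(M,Q\otimes I)$. The projection $M\to Q$ therefore factors through the free module $Q\otimes U$, and $Q=0$. ∎

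### 2.3 The case $\operatorname{Ker}\kappa\neq\iota U$.

Let $e\in\operatorname{Ker}\kappa$ be non-inner. It extends to a cocycle $d$ on $L$ which maps $\tilde M$ to $\mathbf U_1$, with symbol $\nabla_e$.

Choose a composition series of $M_0$ under the operators $T_{e,f}$. Let $M_1$ be the last proper submodule of $M$ generated by one of its terms. It is stable under $\nabla_e$. The quotient $Q=M/M_1$ is generated by a finite-dimensional space $Q_0$ which is simple under these commuting operators.

Over $\bar k$, the space $Q_0$ has a basis $m_1,\dots,m_r$, permuted transitively by the Galois group, such that $\nabla m_i=m_i\otimes\sigma_i$ with distinct $\sigma_i$. Apply Lemma 1.2.2(b) to $e-\iota\sigma_i$. The modules $Um_i$ lie in different generalized eigenspaces, so $Q_{\bar k}$ is their direct sum. The annihilator of $m_i$ is nonzero, since $Q$ is bound. It is generated by finitely many elements $a$ of the enveloping algebra of $B_{\bar k}\cap\operatorname{Ker}(e-\iota\sigma_i)$.

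Lift $Q_0$ to a subspace $Y\subset\tilde M$, and let $y_i\in Y_{\bar k}$ lift $m_i$. By (M2), the algebra $L_1=B\{\tilde M_1\}$ is free. Put $F=L_1*\operatorname{FL}(Y)$. Then $L_{\bar k}$ is the quotient of $F_{\bar k}$ by subspaces $R_i$ spanned by elements $a\cdot y_i-b_a$, with $b_a\in(L_1)_{\bar k}$. We choose these subspaces conjugate to one another.

Both $d(L_1)$ and $d(y_i)-y_i\sigma_i$ lie in $U(L_1)_{\bar k}$. So the same formulas define a non-inner cocycle $d$ on $F_{\bar k}$. The cocycle $d-\iota\sigma_i$ takes $a\cdot y_i-b_a$ to an element of $U(L_1)_{\bar k}$. This element vanishes in $\mathbf U_{\bar k}$, and so it is zero.

Proposition 1.4.3 now applies. In case (a), $L$ has a free factor $kx$, contrary to (M1).

In case (b), $L_{\bar k}$ is a free product of $l\geq2$ factors, permuted transitively. The first factor is defined over a proper extension $k'$ of $k$. By (M3) it is a subalgebra of a free algebra over $k'$, so it has a basis over $k'$. The conjugates of this basis form a basis of $L_{\bar k}$ whose span is Galois-stable. Hence $L$ is free, a contradiction.

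### 2.4 The case $\operatorname{Ker}\kappa=\iota U$.

**A. Special cocycles.** In this case $\kappa(D)$ is a free module. Call $e\in D$ *special* if $z=\kappa(e)$ is nonzero and the extension $M'$ with class $z$ has a connection along $e$ with $\nabla c=0$.

Represent $z$ by $v\in U^p$. Then $M'$ is the module of the affine extension
$$L'=\langle B,y,c\mid u\cdot y=b+v\cdot c\rangle,\qquad L'/(c)=L .$$
The module $M'$ is bound, because $M$ is bound and $zs\neq0$ for $s\ne0$.

**Lemma 2.4.1.** *A special $e$ extends to a flat cocycle $d$ on $L'$, with $d(c)=1$ and with symbol $\nabla$ on $M'$. This remains true after extension of scalars.*

*Proof:* Choose $d(y)$ with symbol $\nabla y$, and first put $d(c)=0$. The value of $d$ on the relations then has zero symbol, so it lies in $U^p$. Reducing modulo $c$ shows that it represents $\kappa(e)$. So it equals $v+us$ for some $s\in U^q$. Subtract $s$ from $d(y)$ and put $d(c)=1$. Now $d$ kills the relations.

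Let $d_f$ be a component of $\{d,d\}$. It vanishes on $c$, so it induces a cocycle on $L$. Its restriction to $B$ is a component of $\{e,e\}$. This restriction therefore lies in $\operatorname{Ker}\kappa$, and it equals some $\iota s$.

The cocycle $d_f-\iota s$ vanishes on $B$. So it vanishes on $L'$, because $M'$ is bound. Evaluating at $c$ gives $s=0$. Thus $d_f=0$. ∎

**Lemma 2.4.2.** *There is a special cocycle.*

*Proof:* As $M^\vee$ is bound and nonzero, it contains an element outside $\kappa(D)$. Write this element as $o(\zeta)$, where $\zeta\in P\otimes_U\mathbf U_m$ and $m$ is least. Then $m\geq1$.

The part of degree $m+1$ of this equation puts the symbol of $\zeta$ in $D\otimes_U\mathbf G_m$. So $\zeta=\zeta_1+\zeta_2$, with $\zeta_1\in D\otimes_U\mathbf U_m$ and $\zeta_2\in P\otimes_U\mathbf U_{m-1}$. The part of degree $m$ is then the following relation between symbols:
$$(\kappa\otimes1)\bar\zeta_1=-(\operatorname{At}\otimes1)\bar\zeta_2 .$$
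Both sides are nonzero. Otherwise we could lower $m$ by subtracting an element of $\operatorname{Ker}\kappa\otimes_U\mathbf U_m$.

Expanding in a basis of $\mathbf G_{m-1}$, we find $e_1\in P$ with $0\ne Z(e_1)\subset\kappa(D)$.

Over $\bar k$, the commuting operators $T^\vee$ have a common eigenvector $z\in Z(e_1)_{\bar k}$. Write $z=\kappa(e)$. Subtracting an inner cocycle from $e$, we can make all eigenvalues of the $T^\vee_{e,f}$ on $z$ equal to zero. By Lemma 2.2.1(b), $e$ is special over $\bar k$. It is flat by Lemma 2.4.1, so the $T^\vee_{e,f}$ are nilpotent by Corollary 1.3.3.

Let $e_0$ be the trace of a scalar multiple of $e$, chosen so that $\kappa(e_0)\neq0$. Each $T^\vee_{e_0,f}$ is a sum of commuting nilpotent operators. It therefore kills the conjugates of $z$, which are common eigenvectors. Hence it kills $\kappa(e_0)$, and $e_0$ is special. ∎

**B. Reduction of generators.** Fix a special $e$. It is flat. Let $B_0$ be its kernel, and put $U_0=U(B_0)$ and $W=U(B_0*kt)$. By Proposition 1.3.1, the associated graded algebra $\bar U\subset W$ of $U$ is a free associative algebra. By PBW, $W$ is free over $\bar U$.

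Give $M'$ the filtration of Corollary 1.3.3, and put $M'_0=\operatorname{Ker}\nabla$. Choose $y_1,\dots,y_q$ which generate $M'$ together with $c$ and have the least sum of heights. Let $y_1,\dots,y_{q_0}$ be those of height $0$.

We claim that $c,y_1,\dots,y_{q_0}$ are dependent over $U_0$. Otherwise they span a free $U_0$-submodule $N_0$ of $M_0'$. Let $N_1$ be a linear complement to it. The top terms of all the generators lie in
$$(W\otimes_{U_0}N_0)\oplus(Wt\otimes_kN_1),$$
which is a free $W$-module, hence a free $\bar U$-module. So the relations among the top terms form a graded direct summand of $\bar U^{q+1}$. It is nonzero, since $M'$ is not free.

Reduce this summand modulo elements of $\bar U$ of positive height. In some height $j>0$ we get a nonzero direct summand of the free $U_0$-module on the generators of height $j$. After an invertible change of these generators over $U_0$, the top term of one of them is a combination of top terms of lower generators. Subtracting lowers the sum of heights. This contradiction proves the claim.

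Hence the submodule $M_1\subset M$ generated by $y_1,\dots,y_{q_0}$ has $p_1=q_0-\chi(M_1)\geq1$ relations. Suppose $q_0<q$. Then $M/M_1\neq0$, and this module has a presentation with
$$q-q_0-\chi(M/M_1)=p-p_1<p$$
relations. As $L$ is an affine extension of $B\{\tilde M_1\}$, this contradicts the choice of $p$. Therefore all $y_i$ lie in $\operatorname{Ker}\nabla$.

**C. Reduction of the base.** By Lemma 1.2.2(b), we may now assume that $u$ and $v$ have entries in $U_0$. The number of relations is still $p$. The flat cocycle $d$ of Lemma 2.4.1 has $d(y_i)\in U$, since $\nabla y_i=0$.

By Proposition 1.3.1(c), we can subtract elements of $B$ from the $y_i$ so that $d(y_i)\in U_0$. Applying $d$ to $u\cdot y=b+v\cdot c$ gives
$$e(b)=u\,d(y)-v\in U_0^p .$$
By Proposition 1.3.1(b), $B=B_0*\operatorname{FL}(X)$ with $X$ nonempty, and $b=b_0+a\cdot X$. Here $b_0\in B_0^p$ and $a$ is a matrix over $U_0$. Thus
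$$L=\langle B_0,X,y\mid u\cdot y-a\cdot X=b_0\rangle .$$
This is an affine extension with $p$ relations, over a base of smaller rank. The contradiction completes the proof of Theorem 2.1.1. ∎

## 3 Invariant degrees.

### 3.1 Homogeneous derivations.

**Proposition 3.1.1.** *Let $F$ have a weighted basis, and let $H$ be a graded free factor. Let $\Theta$ be a finite set of homogeneous derivations of positive degree which preserve $H$. Assume that each element of $F$ is killed by all sufficiently long products of members of $\Theta$. Then $F=H*\operatorname{FL}(x_1,\dots,x_n)$, with homogeneous $x_i$ such that*
$$\theta(x_i)\in\langle H,x_1,\dots,x_{i-1}\rangle\qquad(\theta\in\Theta).$$

*Proof:* We use induction on $n$. Let $n=1$. The automorphism $\exp\theta$ preserves $H$, so $\partial_{x_1}(\exp(\theta)x_1)$ is invertible in $U(F)$, hence a scalar. Comparing degrees gives $\partial_{x_1}(\theta x_1)=0$, that is, $\theta x_1\in H$.

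Let $n\geq2$. Call a homogeneous $y\notin H$ *deficient* if some nonzero cocycle vanishes on $H$ and on $y$. Any member of a complementary homogeneous basis is deficient.

Let $y$ be deficient, and let $j$ be the largest integer with $\theta^jy\notin H$. Transport the cocycle by $\exp\theta$. The result vanishes on $H$ and on $\sum_{i\le j}\theta^iy/i!$. Its leading form vanishes on $H$ and on $\theta^jy$. So $\theta^jy$ is deficient.

Repeating this, we reach a deficient $y$ with $\theta y\in H$ for all $\theta\in\Theta$. The subalgebra $K=\langle H,y\rangle$ is graded and invariant. So is the free factor $K^+$ of Corollary 1.4.2, and $H\subsetneq K^+\subsetneq F$. Apply the induction to these two inclusions. ∎

### 3.2 Horizontal filtrations.

A *semilinear derivation* of a Lie algebra is a derivation $\theta$ of the underlying Lie ring such that $\theta(av)=\theta(a)v+a\theta(v)$ for scalars $a$. Here $a\mapsto\theta(a)$ is a derivation of the ground field.

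**Theorem 3.2.1.** *Let $\Theta$ be a finite set of semilinear derivations of a free Lie algebra $F$ of finite rank. Assume that each element of $F$ lies in a finite-dimensional $\Theta$-stable subspace. Then $F$ has a weighted basis for which no $\theta\in\Theta$ raises degrees.*

*Proof:* We prove a relative statement. Let $F=H*\operatorname{FL}(x_1,\dots,x_n)$, where $H$ is invariant and already has such a weighted basis. We show by induction on $n$ that this weighted basis extends to one of $F$. By induction we may assume that no proper nonempty part of a complementary basis generates an invariant subalgebra together with $H$.

For a complementary basis with weights $1\le w_1\le\dots\le w_n$, put
$$h=\max\bigl(0,\ \max_{\theta,i}(\deg\theta x_i-w_i)\bigr).$$

*The minimum of $h$ is attained.* Fix one value $h_0$, and consider the choices with $h\le h_0$. If $w_{j+1}>w_j+h_0$, then $\langle H,x_1,\dots,x_j\rangle$ is invariant, which is excluded. So $w_n\le w_1+(n-1)h_0$.

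If $w_1\le nh_0$, all monomials in the $\theta x_i$ have degree at most $2nh_0$. We define the *type* of the choice as the list of these monomials.

If $w_1>nh_0$, each monomial contains at most one letter $x_j$. If it contains one, its other letters have total degree at most $nh_0$. In this case the type lists only the monomials containing some $x_j$.

There are finitely many types. For each type, the conditions on $(w,h)$ define a polyhedron, on which $h$ attains a minimum. This minimum is realized by a weighted basis. In the second case we add a large constant to all $w_i$, which takes care of the omitted monomials. So the overall minimum is attained.

*The minimum is zero.* Suppose it is $h>0$, and let $\bar\theta$ be the component of $\theta$ of degree $h$. It is a linear derivation, and it vanishes on $H$.

For homogeneous $v$, the element $\bar\theta_1\cdots\bar\theta_jv$ is the component of degree $\deg v+jh$ of $\theta_1\cdots\theta_jv$. These last elements lie in a fixed finite-dimensional space. So the component vanishes for large $j$.

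By Proposition 3.1.1, a homogeneous change of the $x_i$ makes all $\bar\theta$ triangular. Replace $w_i$ by $w_i+\varepsilon\eta_i$, where the $\eta_i>0$ increase rapidly along the triangular order and $\varepsilon>0$ is small. This decreases $h$, a contradiction. ∎

### 3.3 Bounded groups.

Call $G\subset\operatorname{Aut}(F)$ *bounded* if each of its orbits spans a finite-dimensional subspace. Finite groups are bounded, and so are algebraic groups acting algebraically.

**Theorem 3.3.1.** *Let $F$ be a free Lie algebra of finite rank over a field of characteristic $0$. Every bounded group $G\subset\operatorname{Aut}(F)$ preserves the degree filtration of some weighted basis.*

*Proof:* Choose a finite-dimensional $G$-stable subspace $V$ generating $F$. Let $\Omega$ be the function field of $GL(V)$, with generic element $\gamma$. The group $G$ acts on $\Omega$ by left translations and diagonally on $F\otimes\Omega$. The vectors $\gamma v$, for $v\in V$, are invariant.

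Put $\Omega_0=\Omega^G$, and let $L$ be the Lie algebra over $\Omega_0$ generated by these vectors. Invariant vectors which are independent over $\Omega_0$ remain independent over $\Omega$. Hence
$$L\otimes_{\Omega_0}\Omega=F\otimes\Omega .$$
This isomorphism is defined over a finitely generated $\Omega_0$-algebra. Specializing at a maximal ideal shows that $L$ is a form. By Theorem 2.1.1, $L$ is free.

Infinitesimal right translations give derivations $\theta_a$ of $\Omega$, for $a\in\mathfrak{gl}(V)$. They commute with $G$, and their field of constants is $k$. They act on $F\otimes\Omega$ through the second factor, with $\theta_a(\gamma v)=\gamma av$. Thus they are semilinear derivations of $L$, and they preserve the span of the brackets of length at most $j$ in $\gamma V$.

Theorem 3.2.1 gives a weighted basis of $L$ whose filtration is stable under all $\theta_a$. Each space $L_{\le c}\otimes\Omega$ is then stable under $G$ and under the $\theta_a$. The second property forces its reduced echelon basis to have constant entries. So it equals $F_{\le c}\otimes\Omega$ for a $G$-stable subspace $F_{\le c}\subset F$.

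For this filtration, $\operatorname{gr}F$ is positively graded and becomes free over $\Omega$. A minimal homogeneous generating set of $\operatorname{gr}F$ is therefore a basis. Its lifts form the required weighted basis of $F$. ∎

**Corollary 3.3.2.** *(a) A finite group of automorphisms of $F$ is linearizable. So is a reductive group acting algebraically. Such actions are classified up to conjugacy by their representations on $F/[F,F]$.*

*(b) For a locally nilpotent derivation $\theta$ of $F$, there is a basis with $\theta(x_i)\in\langle x_1,\dots,x_{i-1}\rangle$ for all $i$.*

*Proof:* Take the filtration of Theorem 3.3.1. For each weight $c$, let $F'_c$ be the intersection of $F_{\le c}$ with the subalgebra generated by $F_{<c}$. It is $G$-stable. Any complements to the $F'_c$ in the $F_{\le c}$ together generate $F$ freely.

For (a), choose these complements $G$-stable. Their sum is isomorphic to $F/[F,F]$ as a representation. For (b), take $G=\exp(k\theta)$ and choose bases of the quotients $F_{\le c}/F'_c$ in which $\theta$ is strictly triangular. ∎

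**Question 3.3.3.** Characteristic $0$ is used in Lemma 1.2.2, in the holonomy series, and in passing from horizontal to constant subspaces. Does Corollary 3.3.2(a) hold in characteristic $\ell$ for finite groups of order prime to $\ell$? The problem for free associative algebras, also recorded in [NU], is not addressed here.
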